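# First-Order Efficiency of the mSPRT: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johari, Pekelis, and Walsh assert that the mixture sequential probability ratio test (mSPRT), truncated at a horizon of order $\log(1/\alpha)$, has asymptotically the shortest run-length among level-$\alpha$ tests that are at least as powerful. Their proof draws on nonlinear renewal theory and on two results about expected sample sizes. We give a one-page proof that uses only Chebyshev's inequality and changes of measure at fixed sample sizes. It recovers efficiency at a detectable effect size, which is the goal of their argument. For unbounded data it gives efficiency at every effect size, uniformly on compact sets. The theorem as printed claims uniformity over the whole parameter space. We show that this is false, already for normal data and a normal mixture.

## 1. Introduction

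An experimenter running an A/B test wants to find real effects reliably and quickly. Johari, Pekelis, and Walsh (2015), hereafter JPW, describe her by a Type I error tolerance $\alpha$ and a budget of $M$ observations. They recommend the mSPRT of Robbins (1970), cut off at time $M$. Their main result, Theorem 2, says that when $M=O(\log(1/\alpha))$, a feasible test with at least the same power cannot be faster to first order.

Their proof combines a normal approximation from nonlinear renewal theory (Lai and Siegmund 1977), a lower bound of Hoeffding (1960), and a limit theorem of Pollak and Siegmund (1975). This raises a question: *how much sequential analysis does the result need?* It turns out that facts about fixed sample sizes suffice. We make three contributions.

1. *A fixed-horizon proof.* Let $I(\theta)$ be the Kullback–Leibler divergence of an effect $\theta$ from the null. Slightly before time $\log(1/\alpha)/I(\theta)$, every level-$\alpha$ test is unlikely to have rejected. Slightly after it, the mSPRT is likely to have rejected. Both facts come from one application of Chebyshev's inequality. We need no optional stopping, overshoot bound, or central limit theorem, and the mixing distribution need not have a density.

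2. *Efficiency at every effect size.* JPW compare run-lengths at a single effect. At effects too small to detect, a competitor might save time by giving up early. For unbounded data we show in a few lines that this always costs power, so the mSPRT is efficient at those effects too.

3. *A correction.* The printed form of JPW's Theorem 2 is false, so we prove a corrected form. Their definition of efficiency takes an infimum over effect sizes, whereas their proof and their later summary concern a supremum. We treat both versions, and we show by counterexample that the restrictions we impose cannot be omitted.

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 states the results, and Section 5 concludes. Appendix A contains the complete efficiency proof, and Appendix B contains the counterexamples.

## 2. Related work

### 2.1. Expected sample size of mixture tests

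Lower bounds on expected sample size begin with Wald (1945), and Pollak and Siegmund (1975) obtained the matching asymptotics for the mSPRT. Tartakovsky et al. (2015) give a textbook treatment of first-order optimality by change of measure. Agrawal et al. (2025) prove lower and upper bounds for power-one tests of general composite hypotheses. Apart from JPW, these are the closest results to ours. One could shorten JPW's proof by quoting Wald's bound and the Pollak–Siegmund limit. That would leave the work to the quoted results, and it would not address undetectable effects.

### 2.2. Fixed-horizon methods

The two estimates in our Lemma 1 are classical. The first is the converse half of Stein's lemma (see Chernoff 1956), used in a similar way by Lai and Robbins (1985). The second bounds a mixture below by its mass near the true parameter, as in Schwartz (1965). Our point is that these two estimates replace all the sequential machinery in the problem. Clerico et al. (2026) also reduce a problem with a deadline to a fixed-horizon one, for the different goal of maximizing power against a simple alternative.

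### 2.3. Admissibility and curtailment

Lemma 2 sends the parameter to the boundary of its range, a device from the admissibility arguments of Birnbaum (1955) and Stein (1956). The nearest sequential result is that of Brown et al. (1979). They show that optimal one-sided fixed-sample tests of a normal mean stay admissible among sequential tests when error probability and sample size are compared separately. One of our counterexamples uses curtailment, studied by Eisenberg and Ghosh (1980). We know of no earlier correction of JPW's theorem.

## 3. Preliminaries

**The data.** The observations $X_1,X_2,\dots$ are i.i.d. with density $f_\theta(x)=f_0(x)e^{\theta x-\psi(\theta)}$, where $\theta$ lies in an open interval $\Theta$ and $\psi''>0$. They generate the filtration $(\mathcal F_n)$. After reparameterizing, the null is $\theta=0$ and $\psi(0)=0$. The function $\psi$ is smooth on $\Theta$, and $X_1$ has mean $\psi'(\theta)$ and variance $\psi''(\theta)$. Write
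$$S_n=X_1+\dots+X_n,\qquad \ell_n(\theta)=\theta S_n-n\psi(\theta),\qquad I(\theta)=\theta\psi'(\theta)-\psi(\theta).$$
Then $I(\theta)>0$ for $\theta\ne0$, and
$$\mathbb P_\theta(A)=\mathbb E_0\big[e^{\ell_n(\theta)}\mathbf 1_A\big]\qquad\text{for }A\in\mathcal F_n. \tag{1}$$

**The mSPRT.** A *mixing distribution* $H$ is a probability measure on $\Theta$ that gives positive mass to every open subinterval. This includes the positive continuous densities considered by JPW. Put
$$\Lambda_n=\int e^{\ell_n(\eta)}\,dH(\eta),\qquad N=\inf\{n\ge1:\Lambda_n\ge1/\alpha\},\qquad \tau=\min\{N,M\}.$$
The truncated mSPRT stops at $\tau$ and rejects if $N\le M$. It has level $\alpha$, since by (1),
$$\mathbb P_0(N\le M)\le\alpha\sum_{n\le M}\mathbb E_0\big[\Lambda_n\mathbf 1_{\{N=n\}}\big]=\alpha\int\mathbb P_\eta(N\le M)\,dH(\eta)\le\alpha. \tag{2}$$

**Rivals.** A decision rule $(T,\delta)$ consists of a stopping time $T\ge 1$ and an $\mathcal F_T$-measurable rejection indicator $\delta$. It is *feasible* if $T\le M$ and $\mathbb P_0(\delta=1)\le\alpha$. It is a *rival* if, in addition, $\mathbb P_\theta(\delta=1)\ge\mathbb P_\theta(N\le M)$ for every $\theta\ne0$. We say that a rule *gives up* on the event $\{T<M,\ \delta=0\}$.

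**Relative efficiency.** For $K\subset\Theta$ containing a nonzero point, define
$$\phi_K=\inf_{\text{rivals}}\ \inf_{\theta\in K\setminus\{0\}}\frac{\mathbb E_\theta T}{\mathbb E_\theta\tau},\qquad \bar\phi=\inf_{\text{rivals}}\ \sup_{\theta\ne0}\frac{\mathbb E_\theta T}{\mathbb E_\theta\tau}.$$
The truncated mSPRT is itself a rival, so $\phi_K\le\bar\phi\le1$. With $L=\log(1/\alpha)$, all limits are taken in JPW's regime:
$$\alpha\to0,\qquad M\to\infty,\qquad M\le CL\ \text{ for a constant }C. \tag{3}$$

**The claim of JPW.** By their Definition 3, JPW's Theorem 2 asserts that $\phi_\Theta\to1$. Their proof instead seeks one effect $\theta_1$, detected with power tending to one, at which no rival is faster. This establishes $\bar\phi\to1$, and their Section 5.4 accordingly describes the theorem as ruling out an improvement at all effects simultaneously.

## 4. First-order efficiency

### 4.1. Efficiency at each effect size

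A competitor can save time either by rejecting sooner or by giving up. Our main result says that the first option is worthless to first order. It then lists three situations in which the second is unavailable. One of these involves the condition
$$\sup_{\eta\in\Theta}\frac{\psi(\eta)}{1+|\eta|}=\infty. \tag{U}$$

**Theorem 1.** *Let $H$ be any mixing distribution, and let $K\subset\Theta$ be compact and contain a nonzero point. In the limit (3), uniformly over feasible rules and $\theta\in K\setminus\{0\}$,*
$$\frac{\mathbb E_\theta T}{\mathbb E_\theta\tau}\ \ge\ 1-\mathbb P_\theta(T<M,\ \delta=0)-o(1). \tag{4}$$
*Moreover, $\phi_K\to1$ in each of the following cases:*

*(a) Condition (U) holds.*

*(b) $\liminf\,(M/L)\min_{\theta\in K}I(\theta)>1$. Here a competitor need only match the power of the mSPRT at the effect where run-lengths are compared.*

*(c) The infimum is restricted to rivals that never give up.*

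Case (a) is the printed statement with the effect confined to an arbitrary compact set, which may contain a neighborhood of the null. Case (b) with $K=\{\theta_1\}$ is the comparison sought in JPW's proof. Case (c) covers the truncated rules of JPW's user model, which stop before $M$ only to reject.

### 4.2. No uniform improvement

Call $\theta$ *detectable* if $\liminf MI(\theta)/L>1$. Since $\phi_{\{\theta\}}\le\bar\phi\le1$, Theorem 1 has an immediate consequence.

**Corollary 1.** *For any mixing distribution, $\bar\phi\to1$ in the limit (3) if (U) holds or if some effect is detectable.*

These hypotheses are automatic in the standard setting.

**Proposition 1.** *Suppose that the open interval $\Theta$ is the natural parameter space $\{\eta:\mathbb E_0e^{\eta X_1}<\infty\}$. If $X_1$ is unbounded, then (U) holds. If $X_1$ is bounded and has no atoms, then $\sup_\Theta I=\infty$.*

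For normal, exponential, and Poisson data, therefore, $\phi_K\to1$ and $\bar\phi\to1$ throughout (3). For every family of Lebesgue densities on its natural parameter space, $\bar\phi\to1$ whenever $M$ has exact order $L$. This is the "Goldilocks" regime for which JPW formulate their result.

### 4.3. The role of the hypotheses

Each of the following examples satisfies all of JPW's assumptions.

**Proposition 2.**

*(i) For $N(\theta,1)$ data with $\Theta=\mathbb R$ and any $H=N(0,\gamma^2)$, we have $\limsup\phi_\Theta\le1/2$ in the limit (3).*

*(ii) Let $f_0$ be uniform on $[-1,1]$, with $\Theta=\mathbb R$, any $H$, and $M=\lfloor L/2\rfloor$. Then $\limsup\phi_{\{\theta\}}\le2/3$ for every sufficiently small $\theta\ne0$.*

*(iii) Let $f_0$ be uniform on $[-1,1]$. Then $\bar\phi\le1/M$ if $\Theta=(-1,1)$ and $M=\lfloor L\rfloor$. The same holds if $\Theta=\mathbb R$, $H=N(0,1)$, and $M=\lfloor\sqrt L\rfloor$.*

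Part (i) refutes the printed theorem and shows that compactness of $K$ cannot be dropped, even in cases (a) and (c). The failure occurs at effects so large that a single observation matters. Part (ii) shows that (U) cannot be dropped from case (a). Part (iii) shows that even the supremum version needs a hypothesis like the one in Corollary 1.

## 5. Conclusion

First-order efficiency of the truncated mSPRT rests on a fixed-horizon fact: the best attainable power rises from zero to one near $L/I(\theta)$ observations, and the mixture likelihood ratio crosses $1/\alpha$ by about the same time. The only remaining issue is whether a rival may give up, and for unbounded data it may not. We leave open which mixing distributions, if any, are efficient uniformly over the whole parameter space.

## Appendix A. Proofs of efficiency results

We begin with two lemmas. The second is needed only for case (a) of Theorem 1.

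**Lemma 1.** *Fix a compact $K\subset\Theta$, $C<\infty$, and $\varepsilon\in(0,1)$. As $\alpha\to0$, the following bounds hold uniformly over $\theta\in K$ and $1\le n\le CL$.*

*(i) If $nI(\theta)\le(1-\varepsilon)L$, then $\mathbb P_\theta(A)=O(1/L)$, uniformly over $A\in\mathcal F_n$ with $\mathbb P_0(A)\le\alpha$.*

*(ii) If $nI(\theta)\ge(1+\varepsilon)L$, then $\mathbb P_\theta(N>n)=O(1/L)$.*

*Proof.* Let $Z=S_n-n\psi'(\theta)$, so that
$$\ell_n(\eta)-nI(\theta)=\eta Z+n\{(\eta-\theta)\psi'(\theta)-\psi(\eta)+\psi(\theta)\}.$$
For small $r>0$, if $|Z|\le rL$ and $|\eta-\theta|\le r$, then both terms on the right are $O(rL)$, because $\eta$ and $\psi'$ are bounded near $K$. So we can fix $r$, depending only on $K$, $C$, and $\varepsilon$, such that on $G=\{|Z|\le rL\}$,
$$|\ell_n(\eta)-nI(\theta)|\le\varepsilon L/2\qquad\text{whenever }|\eta-\theta|\le r.$$
By Chebyshev's inequality, $\mathbb P_\theta(G^c)\le n\psi''(\theta)/(rL)^2=O(1/L)$.

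In case (i), formula (1) gives $\mathbb P_\theta(A\cap G)\le e^{(1-\varepsilon/2)L}\alpha=e^{-\varepsilon L/2}$.

In case (ii), on $G$ we have $\Lambda_n\ge H([\theta-r,\theta+r])\,e^{(1+\varepsilon/2)L}$. The first factor is bounded below on $K$, as one sees by covering $K$ with finitely many open intervals of length $r$. Hence $\Lambda_n\ge e^L$ on $G$ for small $\alpha$. $\square$

**Lemma 2.** *Under (U), for any $M$ and $\alpha$, every rival satisfies $\mathbb P_\theta(T<M,\ \delta=0)=0$ for all $\theta$.*

*Proof.* Since $H$ has mass on both sides of $0$, we have $\Lambda_M\to\infty$ as $|S_M|\to\infty$. So $\{N>M\}\subset\{|S_M|\le b\}$ for all large $b$. Let $A_b=\{T<M,\ \delta=0,\ |S_{M-1}|\le b\}$, which lies in $\mathcal F_{M-1}$. For $\eta\ne0$, applying (1) at times $M-1$ and $M$ gives
$$e^{-b|\eta|-(M-1)\psi(\eta)}\,\mathbb P_0(A_b)\ \le\ \mathbb P_\eta(\delta=0)\ \le\ \mathbb P_\eta(N>M)\ \le\ e^{b|\eta|-M\psi(\eta)}.$$
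Thus $\mathbb P_0(A_b)\le e^{2b|\eta|-\psi(\eta)}$, and (U) makes the right side arbitrarily small. By (1), $A_b$ is null under every $\mathbb P_\theta$. Let $b\to\infty$. $\square$

*Proof of Theorem 1.* Fix $\varepsilon\in(0,1)$ and put
$$m=\min\{M,\ L/I(\theta)\},\qquad q=\mathbb P_\theta(T<M,\ \delta=0).$$
Since $I$ is bounded on $K$, we have $m\to\infty$ uniformly. All error terms below are uniform in $\theta\in K\setminus\{0\}$ and in the rule.

*Upper bound for the mSPRT.* Take $n=\lceil(1+\varepsilon)L/I(\theta)\rceil$. If $n>M$, then $\tau\le M\le(1+\varepsilon)m$. Otherwise $m=L/I(\theta)$, and Lemma 1(ii) gives $\mathbb E_\theta\tau\le n+M\cdot O(1/L)$. In either case,
$$\mathbb E_\theta\tau\le(1+\varepsilon)m+O(1).$$

*Lower bound for a feasible rule.* Take $n=\lfloor(1-\varepsilon)m\rfloor$, which is less than $M$. Lemma 1(i), applied to $A=\{T\le n,\ \delta=1\}$, gives $\mathbb P_\theta(T\le n)\le q+O(1/L)$. Hence
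$$\mathbb E_\theta T\ge(n+1)\,\mathbb P_\theta(T>n)\ge(1-\varepsilon)(1-q)m-O(1).$$

Dividing the two bounds gives $\mathbb E_\theta T/\mathbb E_\theta\tau\ge1-q-2\varepsilon-o(1)$. As $\varepsilon$ is arbitrary, (4) follows.

It remains to bound $q$. In case (a), $q=0$ by Lemma 2. In case (b), $q\le\mathbb P_\theta(\delta=0)\le\mathbb P_\theta(N>M)=O(1/L)$, by Lemma 1(ii) with $n=M$ and a small enough $\varepsilon$. In case (c), $q=0$ by assumption. Since $\phi_K\le1$, we conclude that $\phi_K\to1$. $\square$

*Proof of Proposition 1.* If $\Theta$ has a finite endpoint, then Fatou's lemma shows that $\psi\to\infty$ there, so (U) holds. Otherwise $\Theta=\mathbb R$. Let $b\le\infty$ be the essential supremum of $X_1$. For $x<b$ and $\eta>0$,
$$\eta x+\log\mathbb P_0(X_1>x)\le\psi(\eta)\le\eta b,$$
so $\psi(\eta)/\eta\to b$ as $\eta\to\infty$. Thus (U) holds if $X_1$ is unbounded above, and by symmetry if it is unbounded below.

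If $X_1$ is bounded, then $\Theta=\mathbb R$, and $\psi(\theta)/\theta\le\psi'(\theta)\le b$ shows that $\psi'(\theta)\to b$ as $\theta\to\infty$. Convexity gives $I(\theta)\ge\eta\psi'(\theta)-\psi(\eta)$ for every $\eta$. Hence
$$\sup_\Theta I\ge\eta b-\psi(\eta)=-\log\mathbb E_0e^{\eta(X_1-b)}.$$
With no atom at $b$, the right side tends to infinity as $\eta\to\infty$. $\square$

## Appendix B. Counterexamples

*Proof of Proposition 2(i).* Put $c=1+\gamma^{-2}$. Then $\Lambda_1=(1+\gamma^2)^{-1/2}e^{X_1^2/(2c)}$, so $N=1$ requires $X_1^2\ge2cL$. Fix $1<u<v<c$. Consider the rule that rejects at time $1$ if $X_1^2\ge2uL$ and otherwise copies the truncated mSPRT. It never gives up, and it rejects whenever the mSPRT does.

To check its level, let $s=C^{-1/2}$. For $|\eta|\le s$ we have $MI(\eta)\le L/2$, so Lemma 1(i) gives $\mathbb P_\eta(N\le M)=o(1)$ uniformly. By (2) and the normal tail bound,
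$$\mathbb P_0(\delta=1)\le\alpha\{1-H([-s,s])+o(1)\}+2\alpha^u,$$
which is less than $\alpha$ for small $\alpha$. So the rule is a rival.

At $\theta=\sqrt{2vL}$, the event $\{2uL\le X_1^2<2cL\}$ has probability at least $1-2e^{-\kappa L}$ for a constant $\kappa>0$. On this event $T=1$ and $\tau\ge2$. Since $M\le CL$, it follows that $\mathbb E_\theta T\to1$, while $\liminf\mathbb E_\theta\tau\ge2$. $\square$

*Proof of Proposition 2(ii).* Here $e^{\psi(\eta)}=\frac12\int_{-1}^1e^{\eta x}\,dx\ge\frac14e^{|\eta|/2}$. So if $n\le M$ and $|S_n|\le n/2$, then $\Lambda_n\le4^n<e^L$.

Let $k=\lceil2M/3\rceil$. If $|S_k|\le k/4$, then $|S_n|\le n-3k/4\le n/2$ for all $k\le n\le M$. Consider the rule that accepts at time $k$ on $\{N>k,\ |S_k|\le k/4\}$ and otherwise copies the truncated mSPRT. It always reaches the same decision as the mSPRT, so it is a rival.

Take $\theta\ne0$ small enough that $|\psi'(\theta)|<1/4$ and $I(\theta)\le1$. The law of large numbers gives $\mathbb E_\theta T\le k+o(M)$. Lemma 1(i) gives $\mathbb P_\theta(N\le M)\to0$, so $\mathbb E_\theta\tau\sim M$. $\square$

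*Proof of Proposition 2(iii).* We have $\psi\ge0$ and $|S_n|\le n$. For $n\le M$, this gives $\Lambda_n<e^n\le e^L$ in the first setting and $\Lambda_n\le e^{n^2/2}<e^L$ in the second. In both, the truncated mSPRT uses all $M$ observations and never rejects. The rule that accepts after one observation is therefore a rival, and its run-length ratio is $1/M$ at every $\theta$. $\square$
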